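\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mul}{\mathsf M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Deflating isolated singular points with a number of variables linear in the depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hauenstein, Mourrain and Szanto showed that an isolated root of multiplicity $\delta$ of a polynomial system in $n$ variables extends to a simple root of an exact system with at most $n\delta(\delta-1)/2$ new variables. We show that
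$$
O\Big(n\,(o+1)\,\min\big\{2^{\kappa},\ \exp(c(\log\delta)^{2/3})\big\}\Big)
$$
variables suffice, where $o<\delta$ is the depth of the root, $\kappa$ is its breadth and $c$ is an absolute constant. For bounded breadth the count is linear in the depth, while $\delta$ can be of order $o^\kappa$. For arbitrary breadth the multiplicity enters only through a factor smaller than any power of $\delta$. The input may be overdetermined. The deflated system is square, is defined over the field of the input and has no larger degree. The overhead in evaluating it obeys a similar bound. The multiplicity structure is an explicit rational function of the simple root, so Newton's iteration refines it at the same rate as the point.
\end{abstract}

\section{Introduction}

Newton's iteration, and the certification tests built on it, require a simple root. To \emph{deflate} a singular root $\xi$ of a system $f$ is to produce a system with a simple root whose first coordinates are $\xi$. The deflation is \emph{exact} if its coefficients lie in the field of definition of $f$, so that neither $\xi$ nor an approximation of it occurs in the equations.

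The main theorem of Hauenstein, Mourrain and Szanto \cite{HMS15} gives an exact deflation whose size is polynomial in the multiplicity $\delta$. Its unknowns are the point and the multiplication matrices of the local algebra. For $N$ polynomials in $n$ variables, it has at most $n+n\delta(\delta-1)/2$ variables and $N\delta+n(n-1)(\delta-1)(\delta-2)/4$ equations.

The multiplicity can be very large compared with the order to which the equations vanish. For $n$ generic forms of degree $m$ it is $m^n$. This raises the question of whether the size of an exact deflation has to grow with the dimension of the local algebra. We show that it is governed instead by the order of vanishing of $f$ along smooth curves.

\medskip
\textbf{Related work.}

One family of methods repeatedly appends minors of the Jacobian matrix, or equivalent expressions \cite{HW13,HMS15,GY20}. Another repeatedly appends a kernel vector of the Jacobian as new unknowns \cite{LVZ06,DZ05}. The number of steps is at most the depth \cite{DLZ11,HMS15}, but the size can double at each step. Derivatives of higher order are used in \cite{LVZ08}.

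Lecerf \cite{Lec02} combines Taylor expansions with nested applications of the implicit function theorem. He obtains a quadratically convergent iteration, for a sufficiently generic $\m$-adic topology, whose overhead grows with $\delta^2$. The idea of restricting to smaller and smaller smooth germs, which we use in Section~\ref{sec:large}, comes from that paper.

In breadth one the local algebra is carried by a single smooth curve, and systems with $n\delta$ variables are known \cite{DZ05,LZ13}. There the depth is $\delta-1$, so these systems are linear in the depth. Section~\ref{sec:arcs} extends this to every breadth.

For arbitrary breadth, the one-step deflation of \cite{MM11} has size $n\delta$, but its coefficients come from an approximate dual basis. The square systems of \cite{CDW} have coefficients that depend on the root, and they are made exact by introducing new variables iteratively. The construction of \cite{HMS15} is developed further in \cite{HMS17}, and an equivalent system underlies the certification method of \cite{MMS20}.

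\medskip
\textbf{Contributions.}

Let $\tau$ be the largest order of vanishing of $f$ along a smooth arc through $\xi$. It is at most the depth plus one. Let $\kappa$ be the corank of the Jacobian at $\xi$, and put
$$
T=\min\big\{2^{\kappa},\ \exp(c(\log\delta)^{2/3})\big\}.
$$
Theorem~\ref{thm:main} gives an exact square deflation in $O(n\tau T)$ variables, with no increase in degree. No hypothesis is made on the root besides being isolated. For fixed $n$, the bound $O(\delta^2)$ of \cite{HMS15}, which can be of order $\tau^{2n}$, becomes $O(\tau)$. Uniformly in $n$, the count is $O_\varepsilon(n\tau\delta^\varepsilon)$ for every $\varepsilon>0$.

The proof has two parts. The first deflates any root by expanding the system along at most $2^\kappa-1$ smooth arcs, each to order $\tau$. Its key step eliminates one coordinate using only two arcs, however high the order of vanishing in that coordinate. The second part reduces the breadth to $O((\log\delta)^{2/3})$ at a cost that is subpolynomial in $\delta$.

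Unlike in \cite{HMS15}, the coefficients of the dual basis are not among our unknowns. They are recovered from the simple root and from $f$ by a rational formula (Section~\ref{sec:mult}). Remark~\ref{rem:hilb} shows that some such change is needed for a bound of this size. We do not know whether $T$ can be replaced by a polynomial in $n$ and $\tau$. Our bound is polynomial when $\kappa=O(\log(n\tau))$.

\section{Preliminaries}

Let $\KK\subset\C$ be a field and $f=(f_1,\dots,f_N)\in\KK[x_1,\dots,x_n]^N$. Fix $d\ge2$ bounding the degrees of the $f_i$, and let $L$ be the length of a division-free straight-line program over $\KK$ that evaluates $f$. Let $\xi\in\C^n$ be an isolated root, $\m_\xi$ its maximal ideal, and $Q$ the $\m_\xi$-primary component of the ideal generated by $f$ in $\C[x]$.

The \emph{multiplicity} is $\delta=\dim\C[x]/Q$. The \emph{depth}, or nil-index, is the least $o$ with $\m_\xi^{o+1}\subset Q$. The \emph{breadth} is $\kappa=\dim\ker df(\xi)$. Both $o$ and $\kappa$ are less than $\delta$.

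The order of a vector of power series is the least order of its entries, and $[t^j]$ extracts the coefficient of $t^j$. An \emph{arc} is a vector $\gamma$ of power series in $t$. It is \emph{smooth} if $\dot\gamma(0)\ne0$. Put
$$
\tau=\max\{\ord f(\gamma):\ \gamma\text{ a smooth arc},\ \gamma(0)=\xi\}.
$$
This is the analogue of the regular order of contact in several complex variables (see \cite{McM}). Along a smooth arc some $x_i-\xi_i$ has order one, and $(x_i-\xi_i)^{o+1}\in Q$. Hence
$$
\tau\le o+1\le\delta .
$$

We write $\Mul(\ell)\ge\ell$ for the cost of multiplying polynomials of degree at most $\ell$. It is $O(\ell\log\ell\log\log\ell)$ for large $\ell$ \cite{CK91}. Implied constants are absolute unless stated otherwise.

We first pass to $n$ equations. A theorem of Northcott and Rees \cite[Theorem 14.14]{Mat} states that if $g=(g_1,\dots,g_n)$ consists of sufficiently general linear combinations of the $f_i$, then $Q^{r+1}=(g)\,Q^r$ in the local ring at $\xi$, for some $r$. The condition is Zariski open, so we may and do choose rational combinations. Taking orders along a non-constant arc $\gamma$ through $\xi$ gives
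\begin{equation}\label{eq:red}
\ord g(\gamma)=\ord f(\gamma).
\end{equation}
Applied to lines, this shows that $\ker dg(\xi)=\ker df(\xi)$. The symbol $\delta$ always refers to $f$.

\subsection{Presentations}

Our systems are assembled from implicitly defined functions. The next definition keeps track of exactness, regularity and size together.

\begin{definition}
A \emph{presentation} of an analytic germ $\varphi:(\C^k,a)\to\C^q$ consists of polynomials $P\in\KK[z_1,\dots,z_k,y_1,\dots,y_s]^s$ of degree at most $d$ and a point $b\in\C^s$ such that:
\begin{itemize}
\item $P(a,b)=0$ and $\partial_yP(a,b)$ is invertible;
\item each component of $\varphi$ is a component of $z\mapsto(z,y(z))$, where $y(z)$ is the solution of $P=0$ with $y(a)=b$.
\end{itemize}
It has \emph{size} $(X,S)$ if $k+s\le X\le S$ and $P$ is evaluated by a division-free program over $\KK$ of length at most $S$.
\end{definition}

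The points $a$ and $b$ need not be defined over $\KK$. For $k=0$, a presentation is a square system over $\KK$ with a simple root.

Presented germs can be juxtaposed and composed, and inputs can be set to constants of $\KK$. One concatenates the equations. The Jacobian is then block triangular, and the sizes add. Sums, products, and quotients by non-vanishing germs are presented by equations of degree at most two. We need three further operations.

\begin{lemma}\label{lem:ops}
Let $\varphi:(\C^k,a)\to\C^q$ have a presentation of size $(X,S)$.
\begin{enumerate}
\item[(a)] For $\ell\ge1$, the map sending $(z_0,\dots,z_\ell)\in(\C^k)^{\ell+1}$ to $\varphi(\sum z_it^i)\bmod t^{\ell+1}$ has a presentation of size $(O(\ell X),O(\Mul(\ell)S))$ at every point with $z_0=a$.
\item[(b)] For $\lambda\in\Q^q$, the gradient $\nabla(\lambda\cdot\varphi)$ has a presentation of size $(2X,O(S))$.
\item[(c)] Write $z=(z',z'')$. Let $h$ be a list of components of $\varphi$ with $h(a)=0$ and $\partial_{z'}h(a)$ invertible, and let $\iota(z'')=(z'(z''),z'')$ parametrize the germ $h=0$. Then $\varphi\circ\iota$ has a presentation of size $(X,S)$.
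\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the coefficients of $t^0,\dots,t^\ell$ in $P(\sum z_it^i,\sum y_it^i)$. They have degree at most $d$. Their Jacobian in the $y_i$ is block triangular with diagonal blocks $\partial_yP(a,b)$, and the coefficients of $y(\sum z_it^i)$ solve them. They are evaluated by running the program for $P$ modulo $t^{\ell+1}$.

(b) Write $\lambda\cdot\varphi(z)=l(z,y(z))$ with $l$ a rational linear form. Introduce unknowns $p\in\C^s$ and $w\in\C^k$, and append the equations
$$
\partial_y(l+p\cdot P)=0,\qquad w=\partial_z(l+p\cdot P).
$$
They have degree at most $d$. The Jacobian in $(y,p,w)$ is block triangular, with diagonal blocks $\partial_yP$, its transpose and the identity. The chain rule gives $w=\nabla(\lambda\cdot\varphi)$. By the Baur--Strassen theorem \cite{BS83}, all first derivatives of a polynomial can be evaluated at a constant multiple of its own cost. This gives the bound on the length.

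(c) Count $z'$ among the unknowns, and append the equations setting the variables that represent $h$ to zero. A kernel vector $(\zeta',\eta)$ of the new Jacobian satisfies $\eta=\partial_{z'}y(a)\zeta'$, and therefore $\partial_{z'}h(a)\zeta'=0$. So it is zero.
\end{proof}

\subsection{Charts}

\begin{definition}
A \emph{chart} of dimension $k$ is a presented germ $(\psi,F):(\C^k,a)\to\C^n\times\C^n$ such that $\psi$ is an immersion, $\psi(a)=\xi$ and $F=g\circ\psi$. Its \emph{order} is the order of $F$ at $a$, taken to be $\infty$ if $k=0$.
\end{definition}

A chart of dimension zero is an exact square deflation of $\xi$, and this is what we want to construct.

Suppose that a chart is given, together with a presented germ $h$ on $(\C^k,a)$ with $h(a)=0$. Choose a maximal set of components of $h$ with independent differentials at $a$, and apply Lemma~\ref{lem:ops}(c) to $(\psi,F,h)$. The result is a chart $(\psi\circ\iota,F\circ\iota)$, where the differential of $\iota$ at the base point has image $\ker dh(a)$. We call this \emph{cutting} the chart by $h$.

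The equations $y=g(x)$ present the chart $(\mathrm{id},g)$. Cutting it by $g$ gives the \emph{initial chart}. It has dimension $\kappa$, order at least two, and size $(O(n),O(L+nN))$.

\begin{lemma}\label{lem:chart}
In a chart of dimension $k\ge1$ and order $m$, every smooth arc $\gamma$ through $a$ satisfies $\ord F(\gamma)\le\tau$. Moreover $\binom{k+m-1}{k}\le\delta$.
\end{lemma}

\begin{proof}
The arc $\psi(\gamma)$ is smooth, so the first claim follows from \eqref{eq:red}. Applying \eqref{eq:red} to the images of lines shows that $f\circ\psi$ has order $m$. Since $\psi$ is an immersion, it induces a surjection $\C[x]/Q\to\C[z]/\m_a^m$. Comparing dimensions gives the second claim.
\end{proof}

\section{Deflation using smooth arcs}\label{sec:arcs}

Fix a chart $(\psi,F)$ on $(\C^k,a)$, with $k\ge1$, of size $(X,S)$.

If $F_i$ vanishes to order exactly $m$ along an arc $\gamma$, then this vanishing is lost to first order when $\gamma(t)$ is moved to $\gamma(t+\epsilon)$. So the equations $F_i(\gamma)\equiv0\bmod t^m$ detect a motion of the base point along the arc. The difficulty is that the higher coefficients of $\gamma$ are unknown too, and their variation can compensate for this motion. We remove that freedom one coordinate at a time.

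Let $\Ac=\C[t]_{\le\tau}$, and let
$$
\Pc=t^{-\tau}\C[[t]]\,/\,\C[[t]]
$$
be the $\C[[t]]$-module of principal parts with a pole of order at most $\tau$. We identify elements of $\Ac$ and $\Pc$ with their coefficient vectors. The zero element of $\Pc$ has pole order $0$. If $\alpha\in\Pc$ has pole order $p\ge1$, then
\begin{equation}\label{eq:bij}
\C[t]_{<p}\to\{\beta\in\Pc:\ t^p\beta=0\},\quad \rho\mapsto\rho\alpha,\qquad\text{is bijective}.
\end{equation}
For $1\le j\le k$, call $\gamma\in\Ac^j$ \emph{admissible} if $\gamma(0)=(a_1,\dots,a_j)$ and $\dot\gamma(0)\ne0$.

\begin{definition}
A \emph{test} at an admissible $\gamma\in\Ac^j$ is a presented germ
$$
(\Phi,\Omega):\big(\C^k\times\Ac^j,(a,\gamma)\big)\to\Pc\times\Pc^j
$$
such that, with $\omega=\Omega(a,\gamma)$, the following hold in $\Pc$:
\begin{enumerate}
\item[(T1)] $\Phi(a,\gamma)=0$;
\item[(T2)] the differential of $\Phi$ at $(a,\gamma)$ is $(\zeta,\theta)\mapsto\omega\cdot\theta$;
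\item[(T3)] $\omega\cdot\dot\gamma=t^{-1}$.
\end{enumerate}
\end{definition}

We write $(z,\Gamma)$ for the variable point of $\C^k\times\Ac^j$.

\begin{proposition}\label{prop:test}
At every admissible $\gamma\in\Ac^j$ there is a test of size
$$
\big(O(2^{k-j}\tau X),\ O(2^{k-j}\Mul(\tau)S)\big).
$$
\end{proposition}

\begin{proof}
We use descending induction on $j$.

\emph{The case $j=k$.} By Lemma~\ref{lem:chart}, some $F_i(\gamma)$ has order $m$ with $1\le m\le\tau$. Put $c(\Gamma)=m\,[t^m]F_i(\Gamma)$, which is non-zero at $\gamma$, and define
$$
\Phi=\frac{F_i(\Gamma)}{c(\Gamma)\,t^m},\qquad
\Omega=\frac{(\nabla F_i)(\Gamma)}{c(\Gamma)\,t^m}
\qquad\text{modulo }\C[[t]].
$$
Property (T1) is clear. By (T1), the variation of $c$ does not contribute to the differential of $\Phi$, which gives (T2). Finally
$$
(\nabla F_i)(\gamma)\cdot\dot\gamma=\tfrac{d}{dt}F_i(\gamma)=c(\gamma)t^{m-1}+O(t^m),
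$$
which is (T3). By Lemma~\ref{lem:ops}(a) and (b), the size is $(O(\tau X),O(\Mul(\tau)S))$.

\emph{From $j+1$ to $j$.} Let $\gamma\in\Ac^j$ be admissible. For each $u\in\Ac$ with $u(0)=a_{j+1}$, the arc $(\gamma,u)$ is admissible. Fix a test $(\Phi_u,\Omega_u)$ at it. Split $\Omega_u=(\Omega_u',A_u)$ into its first $j$ components and its last one. Let $(\omega_u',\alpha_u)$ be its value at the base point, and let $p_u\le\tau$ be the pole order of $\alpha_u$. Property (T3) reads
\begin{equation}\label{eq:T3}
\omega_u'\cdot\dot\gamma=t^{-1}-\alpha_u\dot u .
\end{equation}
Start with the constant $u=a_{j+1}$. If $\alpha_u=0$, then $(\Phi_u,\Omega_u')$, evaluated at $(z,\Gamma,z_{j+1})$, is a test at $\gamma$, and we are done.

\emph{Choice of two arcs.} Otherwise we have a polynomial $u$ with $p=p_u\ge1$ and $u\in\C[t]_{<p}$. Let $e\ne0$ be the coefficient of $t^{-p}$ in $\alpha_u$, and put
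\begin{equation}\label{eq:step}
v=u-\frac{t^p}{p\,e}.
\end{equation}
Then $v\in\Ac$ and $v(0)=a_{j+1}$. If $p_v>p$, then $v\in\C[t]_{<p_v}$, and we replace $u$ by $v$ and repeat. Pole orders are bounded by $\tau$, so the process stops. We thus obtain $u\in\C[t]_{<p}$ and $v$, related by \eqref{eq:step}, with $p_v\le p=p_u$. By \eqref{eq:bij} there is a unique $\rho\in\C[t]_{<p}$ with $\alpha_v=\rho\alpha_u$. Since $\dot u-\dot v=t^{p-1}/e$, we have
\begin{equation}\label{eq:rel}
\alpha_v=\rho\alpha_u,\qquad t^p\alpha_v=0,\qquad \alpha_u(\dot u-\dot v)=t^{-1}.
\end{equation}

\emph{Construction of the test.} The coefficients of $u$, $v$ and $\rho$ need not lie in $\KK$, so we replace them by presented germs $U$, $V$ and $R$ in $(z,\Gamma)$. Let $\pi:\Pc\to\C^p$ extract the coefficients of $t^{-1},\dots,t^{-p}$. Define $U\in\C[t]_{<p}$ by the $p$ equations
$$
\pi\,\Phi_u(z,\Gamma,U)=0 .
$$
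They hold at $(a,\gamma,u)$ by (T1). By (T2) their Jacobian in $U$ is $\theta\mapsto\pi(\alpha_u\theta)$, which is invertible by \eqref{eq:bij}. So Lemma~\ref{lem:ops}(c) applies. Next put
$$
V=U-\frac{t^p}{p\,[t^{-p}]A_u(z,\Gamma,U)},
$$
whose value at the base point is $v$. Define $R\in\C[t]_{<p}$ by
$$
\pi\big(A_v(z,\Gamma,V)-R\,A_u(z,\Gamma,U)\big)=0 .
$$
These equations are quadratic in the variables representing $R$, $A_u$ and $A_v$. At the base point they have the solution $\rho$, and their Jacobian in $R$ is invertible by \eqref{eq:bij}. Finally set
$$
\Phi=\Phi_v(z,\Gamma,V)-R\,\Phi_u(z,\Gamma,U),\qquad
\Omega=\Omega_v'(z,\Gamma,V)-R\,\Omega_u'(z,\Gamma,U).
$$
The value of $\Omega$ at the base point is $\omega=\omega_v'-\rho\omega_u'$.

\emph{Verification.} Property (T1) is inherited from $\Phi_u$ and $\Phi_v$. For (T2), let $dU$ and $dV$ be the derivatives of $U$ and $V$ in the direction $(\zeta,\theta)$. The derivative of $R$ is multiplied by $\Phi_u(a,\gamma,u)=0$. Hence
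$$
d\Phi(\zeta,\theta)=\omega_v'\cdot\theta+\alpha_v\,dV-\rho\,(\omega_u'\cdot\theta+\alpha_u\,dU)
=\omega\cdot\theta+\alpha_v(dV-dU).
$$
Now $dV-dU$ is a scalar multiple of $t^p$, so the last term vanishes by \eqref{eq:rel}. For (T3), equations \eqref{eq:T3} and \eqref{eq:rel} give
$$
\omega\cdot\dot\gamma=(t^{-1}-\alpha_v\dot v)-\rho\,(t^{-1}-\alpha_u\dot u)
=t^{-1}-\rho\,t^{-1}+\rho\,\alpha_u(\dot u-\dot v)=t^{-1}.
$$

\emph{Size.} The new test contains one copy of the test at $(\gamma,u)$ and one copy of the test at $(\gamma,v)$. The polynomials discarded while choosing $u$ do not occur in it. It uses $O(k\tau)$ further variables and $O(k\Mul(\tau))$ further operations. Since $k\le X\le S$, solving this recurrence gives the stated size.
\end{proof}

\begin{proposition}\label{prop:finish}
From a chart of dimension $k$ and size $(X,S)$ one obtains a chart of dimension zero and size $(O(2^k\tau X),O(2^k\Mul(\tau)S))$.
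\end{proposition}

\begin{proof}
For $1\le j\le k$, take a test $(\Phi_j,\Omega_j)$ at the arc $(a_1,\dots,a_{j-1},a_j+t)$, and put
$$
h_j(z)=[t^{-1}]\,\Phi_j\big(z,(z_1,\dots,z_{j-1},z_j+t)\big).
$$
Then $h_j(a)=0$. By (T3), the last component of $\Omega_j$ equals $t^{-1}$ at the base point. By (T2), $dh_j(a)$ is therefore $dz_j$ plus a combination of $dz_1,\dots,dz_{j-1}$. So $h=(h_1,\dots,h_k)$ has a unipotent Jacobian at $a$, and cutting by $h$ gives a chart of dimension zero. Its size follows from Proposition~\ref{prop:test} and $\sum_j2^{k-j}=2^k-1$.
\end{proof}

Applied to the initial chart, this gives a deflation in $O(2^\kappa n\tau)$ variables.

\begin{remark}
This section uses only the finiteness of $\tau$. Working with $f$ instead of $g$, it gives a deflation in $O(2^\kappa(n+N)\tau)$ variables at every root where $\tau$ is finite, isolated or not. The cusp of $x_2^2-x_1^3$ is an example.
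\end{remark}

\begin{remark}\label{rem:sharp}
Expansions of order about $\tau$ cannot be avoided. Consider the systems $f_\epsilon=((x_1-\epsilon)^\tau,x_2^\tau,\dots,x_n^\tau)$. Suppose that $G(\epsilon,y)$ has a simple root $y^*$ at $\epsilon=0$. Suppose also that $G$ involves $\epsilon$ only through derivatives of $f_\epsilon$ of order at most $\tau-2$, taken at points that equal the origin when $y=y^*$. Then $\partial_\epsilon G(0,y^*)=0$, so the simple root does not move to first order in $\epsilon$. It therefore cannot follow the root $(\epsilon,0,\dots,0)$ of $f_\epsilon$.
\end{remark}

\section{Deflation in large breadth}\label{sec:large}

The factor $2^\kappa$ can be as large as $\delta$, and even larger for overdetermined systems. By Lemma~\ref{lem:chart}, however, a chart of large dimension has small order. We give two ways of raising the order. The cost of the first does not depend on the dimension, and the second makes faster progress.

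The first rests on a classical fact about degenerate Hessians, which goes back to Gordan and Noether \cite{GN}. We include a proof.

\begin{lemma}\label{lem:GN}
Let $H$ be a polynomial on $\C^q$ whose Hessian matrix attains its maximal rank at $y$. If $w\in\ker\Hess H(y)$, then $\nabla H(y+sw)=\nabla H(y)$ for all $s\in\C$.
\end{lemma}

\begin{proof}
The map $\nabla H$ has constant rank near $y$. It sends a small neighbourhood of $y$ onto a manifold $Z$, and its fibre through $y$ is a manifold. At each point $y'$ of this fibre, the image of $\Hess H(y')$ is the tangent space of $Z$ at $\nabla H(y)$. Since the Hessian is symmetric, its kernel is the annihilator of that space, and so it does not depend on $y'$. This kernel is the tangent space of the fibre. Hence the fibre contains a neighbourhood of $y$ in $y+\ker\Hess H(y)$. The claimed identity is polynomial in $s$ and holds for small $s$.
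\end{proof}

\begin{lemma}\label{lem:plusone}
From a chart of finite order $m\ge2$ one obtains a chart of order at least $m+1$, whose size is larger by a factor $O(m^2)$.
\end{lemma}

\begin{proof}
Let $W$ be the homogeneous part of degree $m$ of $F$ at $a$. Choose a rational point $(v,\lambda)$ at which the Hessian of $H(v,\lambda)=\lambda\cdot W(v)$ has maximal rank. Put
$$
h(z)=\Big([t^{m-1}]F(z+tv),\ \ [t^{m-2}]\nabla(\lambda\cdot F)(z+tv)\Big).
$$
By Lemma~\ref{lem:ops}, $h$ has a presentation of the stated size. We have $h(a)=0$ and
$$
dh(a)\,w=\big(dW(v)\,w,\ \Hess(\lambda\cdot W)(v)\,w\big).
$$
If $dh(a)w=0$, then $(w,0)\in\ker\Hess H(v,\lambda)$. Since $\partial_\lambda H=W$, Lemma~\ref{lem:GN} gives $W(v+sw)=W(v)$ for all $s$. The coefficient of $s^m$ shows that $W(w)=0$. So $W$ vanishes on $\ker dh(a)$, and cutting by $h$ raises the order.
\end{proof}

\begin{lemma}\label{lem:threehalves}
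From a chart of dimension $k\ge1$ and order $m\ge2$ one obtains a chart of order at least $3m/2$, whose size is larger by a factor $O(k^2m^2)$.
\end{lemma}

\begin{proof}
We construct presented scalar germs $h_1,h_2,\dots$ and presented vector germs $\eta_1,\eta_2,\dots$ such that $h_i(a)=0$ and the vectors $\eta_i(a)=\nabla h_i(a)$ are linearly independent. Suppose that $j\ge0$ pairs have been constructed, and let $Y=\bigcap_{i\le j}\ker dh_i(a)$. For $v\in Y$ and $c\in\C^k$, expand
\begin{equation}\label{eq:weights}
F(a+t^2v+t^3c)=t^\ell\,W(v,c)+O(t^{\ell+1}).
\end{equation}
The coefficients are polynomial maps on $Y\times\C^k$, and $\ell$ is chosen so that $W\ne0$. Clearly $\ell\ge2m$, and setting $v=0$ shows that $\ell\le3m$.

\emph{Suppose that $W$ does not depend on $v$.} Then $W(0,c)$ is not identically zero, so $\ell=3m$. Cut the chart by $(h_1,\dots,h_j)$, and let $b$ be the new base point. For any vector $w$ we can write $\iota(b+t^2w)=a+t^2v+t^3c(t)$, with $v\in Y$ and $c(t)$ a vector of power series. Substituting in \eqref{eq:weights} shows that $F(\iota(b+t^2w))$ has order at least $3m$ in $t$. So the new chart has order at least $3m/2$, and we stop.

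\emph{Suppose that a component $W_r$ depends on $v$.} Choose $k-j$ of the coordinates of $\C^k$ that restrict to a coordinate system on $Y$. By Zariski density, there are $v\in Y$, with these coordinates rational, and $c\in\Q^k$, such that the linear form $\partial_vW_r(v,c)$ on $Y$ is non-zero. Let $v(z)$ be the vector with the same $k-j$ rational coordinates that solves $\eta_i(z)\cdot v(z)=0$ for $i\le j$. It is a presented germ, and $v(a)=v$. Put $\Gamma(z)=z+t^2v(z)+t^3c$ and
$$
h_{j+1}(z)=[t^{\ell-2}]F_r(\Gamma(z)),\qquad
\eta_{j+1}(z)=[t^{\ell-2}](\nabla F_r)(\Gamma(z)).
$$
Then $h_{j+1}(a)=0$. Differentiating \eqref{eq:weights} in $c$ gives $(\nabla F_r)(\Gamma(a))=O(t^{\ell-3})$. Hence, for all $w\in\C^k$,
$$
dh_{j+1}(a)\,w=[t^{\ell-2}]\Big((\nabla F_r)(\Gamma(a))\cdot\big(w+t^2\,dv(a)w\big)\Big)=\eta_{j+1}(a)\cdot w .
$$
Differentiating \eqref{eq:weights} in $v$ shows that this linear form restricts to $\partial_vW_r(v,c)\ne0$ on $Y$. So it is independent of the earlier ones, and the construction continues.

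The second case occurs at most $k$ times. Each round uses only the values of the earlier $\eta_i$, not their derivatives, so the sizes of the rounds add. By Lemma~\ref{lem:ops}, a round contributes $O(mX)$ variables and $O(m^2S+k^2)$ operations. The bound follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $f\in\KK[x_1,\dots,x_n]^N$ have degree at most $d$, where $d\ge2$, and be evaluated in $L$ operations. Let $\xi\in\C^n$ be an isolated root of multiplicity $\delta$, breadth $\kappa$ and depth $o$. Let $\tau\le o+1$ be as above, and put
$$
T=\min\big\{2^{\kappa},\ \exp(c(\log\delta)^{2/3})\big\}.
$$
Then there is a square polynomial system $G$ over $\KK$, of degree at most $d$ and in $O(n\tau T)$ variables, with a simple root whose first $n$ coordinates are $\xi$. It is evaluated in $O((L+nN)\,\Mul(\tau)\,T)$ operations.
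\end{theorem}

\begin{proof}
Proposition~\ref{prop:finish}, applied to the initial chart, gives the bounds with $2^\kappa$ in place of $T$.

Put $s=(\log\delta)^{1/3}$. It remains to obtain the bounds with $\exp(O(s^2))$ in place of $T$. If $\delta$ is bounded by an absolute constant, then so is $2^\kappa$. We may therefore assume that $s\ge2$ and that $k_0=\lceil3s^2\rceil$ satisfies $k_0\le \exp(s/2)$. We transform the initial chart in three stages, stopping if its dimension reaches zero.

First, apply Lemma~\ref{lem:plusone} as long as the order is less than $s+1$. This happens at most $s$ times, and multiplies the size by $\exp(O(s\log s))$.

Second, apply Lemma~\ref{lem:threehalves} as long as the order is less than $\exp(s)$. Let $m_1,\dots,m_r$ and $k_1,\dots,k_r$ be the orders and dimensions of the charts to which it is applied. We have $m_1\ge s+1$ and $m_{i+1}\ge3m_i/2$. Hence
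$$
r=O(s),\qquad \sum_{i=1}^r\frac1{m_i-1}\le\frac3s .
$$
Lemma~\ref{lem:chart} gives
$$
\Big(\frac{k_i}{m_i-1}\Big)^{m_i-1}\le\binom{k_i+m_i-1}{m_i-1}\le\delta,
\qquad\text{so}\qquad
\log k_i\le s+\frac{s^3}{m_i-1}.
$$
It follows that $\sum_i\log(k_im_i)=O(s^2)$. This stage therefore multiplies the size by $\exp(O(s^2))$.

The chart now has order $m\ge\exp(s)$. Its dimension $k$ is less than $k_0$, for otherwise Lemma~\ref{lem:chart} would give
$$
\delta\ge\binom{k_0+m-1}{k_0}\ge\Big(\frac m{k_0}\Big)^{k_0}\ge\exp(sk_0/2)\ge\delta^{3/2}.
$$
Third, apply Proposition~\ref{prop:finish}. Since $2^k=\exp(O(s^2))$, the resulting chart of dimension zero has the required size.
\end{proof}

\begin{remark}
The construction uses $\xi$ only to decide which quantities vanish at the base point. This plays the role of the choice of a primal basis in \cite{HMS15}. The theorem bounds the size of the resulting system, and hence the cost of each Newton step. Finding the system is done once and may cost more: as described, the search in Proposition~\ref{prop:test} inspects up to $(\tau+1)^{k-j}$ arcs and keeps at most $2^{k-j}$ of them.
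\end{remark}

\section{The multiplicity structure}\label{sec:mult}

Let $\{(x-\xi)^\alpha:\alpha\in E\}$ be a basis of $\C[x]/Q$. Necessarily $|\alpha|\le o$ for $\alpha\in E$. The multiplicity structure is described by the dual basis of the inverse system $Q^\perp$, which has the form
$$
\Lambda_\alpha=\frac{1}{\alpha!}\partial_\xi^\alpha+\sum_{|\beta|\le o,\ \beta\notin E}\nu_{\beta,\alpha}\,\frac1{\beta!}\partial_\xi^\beta,\qquad\alpha\in E .
$$
Here $\partial^\beta_\xi$ is differentiation followed by evaluation at $\xi$. Once $\xi$ is part of a simple root, Macaulay's classical method recovers the matrix $\nu$ with no loss in the rate of convergence.

\begin{corollary}\label{cor:mult}
There is a matrix $\mu(z)$ of rational functions over $\KK$, regular at $\xi$, with $\mu(\xi)=\nu$. Start Newton's iteration for the system $G$ of Theorem~\ref{thm:main} close enough to its simple root, and let $z^{(i)}$ be the first $n$ coordinates of the $i$-th iterate. Then
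$$
\|z^{(i)}-\xi\|+\|\mu(z^{(i)})-\nu\|\le C\,2^{-2^i}
$$
for a constant $C$ independent of $i$.
\end{corollary}

\begin{proof}
Consider the matrix over $\KK[z]$ with rows indexed by pairs $(j,\beta')$ and columns indexed by $\beta$, where $1\le j\le N$ and $|\beta'|,|\beta|\le o$, whose entry is the coefficient of $w^\beta$ in $w^{\beta'}f_j(z+w)$. At $z=\xi$ its rows span $Q/\m_\xi^{o+1}$. Its kernel there is $Q^\perp$, written in the basis $\partial_\xi^\beta/\beta!$.

An element of $Q^\perp$ that vanishes on the primal basis is zero. So the columns outside $E$ are independent at $\xi$. Choose rows on which these columns form a square block $A(z)$ with $A(\xi)$ invertible. Let $B(z)$ be the block on the same rows and the columns in $E$. Then $A(\xi)\nu+B(\xi)=0$, so we can take
$$
\mu(z)=-A(z)^{-1}B(z).
$$
This map is Lipschitz near $\xi$, and Newton's iteration converges quadratically to a simple root. The estimate follows.
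\end{proof}

Any procedure that computes $\nu$ from $f$ and $\xi$ by field operations and zero tests yields such a map, once the outcomes of the tests are fixed to their values at $\xi$. In particular one can use the smaller matrices of the integration method \cite{MM11}. The iteration for $G$ does not involve $\mu$, so $\mu$ has to be evaluated only once, at the final precision. Since $G$ and $\mu$ are defined over $\KK$, they serve for all conjugates of $\xi$ over $\KK$ as well.

\begin{remark}\label{rem:hilb}
In \cite{HMS15} the dual basis is read off from the new variables without reference to $f$. That requirement forces a large number of variables, as the families used by Iarrobino \cite{Iar72} show. Fix $n\ge2$ and put $q=\binom{n+o-1}{n-1}$. The ideals with $\m_\xi^{o+1}\subset Q\subset\m_\xi^o$ and $\dim Q/\m_\xi^{o+1}=\lfloor q/2\rfloor$ form a Grassmannian of dimension $\lfloor q^2/4\rfloor$. This dimension is of order $\delta^{2-2/n}$ as $o\to\infty$. Countably many rational maps from spaces of smaller dimension cannot cover the Grassmannian. For the same ideals, Theorem~\ref{thm:main} uses a number of variables of order $\delta^{1/n}$.
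\end{remark}

\section{Examples}

\subsection{A family of breadth two}

For $m\ge2$, consider
$$
f_1=(x_2-x_1)^m-x_1^{m+1},\qquad f_2=x_1^{m+2}
$$
at the origin. Here $\delta=m(m+2)$, $\kappa=2$ and $\tau=m+1$. The bound of \cite{HMS15} on the number of variables is of order $m^4$. We take $F=f$ and construct the test at the arc $x_1=t$.

For $u=0$, the series $f_1(t,0)$ has order $m$, and $\alpha_u=-t^{-1}$. Thus $p=1$, $e=-1$, and \eqref{eq:step} gives $v=t$. Along $(t,t)$ we have $f_1=-t^{m+1}$ and $\partial_2f_1=0$. So $\alpha_v=0$ and $\rho=0$.

Write $U=z_2$ and $V=z_2+y\,t$. Since $\rho=0$, the term $R\,\Phi_u$ vanishes to second order and can be dropped. After clearing units, the equations for $U$, for $V$ and for $h_1$ are
\begin{align*}
[t^{m-1}]f_1(z_1+t,z_2)&=0,\\
y\,[t^{m-1}]\partial_2f_1(z_1+t,z_2)+m\,[t^m]f_1(z_1+t,z_2)&=0,\\
[t^m]f_1(z_1+t,z_2+yt)&=0.
\end{align*}
Expanding them, and dividing the second by $m$, gives
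\begin{align*}
(-1)^{m-1}m\,(z_2-z_1)-\tbinom{m+1}{2}z_1^2&=0,\\
(-1)^{m-1}(y-1)-(m+1)z_1&=0,\\
(y-1)^m-(m+1)z_1&=0.
\end{align*}
The point $(z_1,z_2,y)=(0,0,1)$ is a simple root. In this example the first test already determines both coordinates of $\xi$.

\subsection{Comparison of the bounds}

Fix $n\ge2$, and let $f_i=y_i^{m_i}$, where $y_1,\dots,y_n$ are polynomials forming local coordinates at $\xi$ and $m\le m_i\le2m$. Then $\delta=\prod m_i$ and $\tau=\max m_i$. These values are unchanged if the $f_i$ are replaced by any other generators of the same local ideal. The table gives the growth in $m$ of the general bounds on the number of variables.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Construction & Exact & Variables\\
\hline
Iterated kernel vectors \cite{LVZ06,DLZ11} & yes & $2^{O(m)}$\\
Multiplication matrices \cite{HMS15,HMS17} & yes & $O(m^{2n})$\\
Approximate dual basis \cite{MM11} & no & $O(m^{n})$\\
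Theorem~\ref{thm:main} & yes & $O(m)$\\
\hline
\end{tabular}
\end{center}

\end{document}
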